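\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{statement}[definition]{Statement}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
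\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\fn}{\mathfrak{n}}

\title[Finite groups acting on K3 surfaces]{Finite groups acting on K3 surfaces:\\ a shorter reduction and a correction to the count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, automorphisms, hermitian lattices}
\subjclass[2020]{14J28, 14J50, 11E39, 11H56}

\begin{document}

\begin{abstract}
Brandhorst and Hofmann reduced the classification of saturated non-symplectic finite group actions on complex K3 surfaces to a machine computation and reported $4167$ deformation classes. We give a shorter proof of such a reduction. Orientations replace the analysis of moduli spaces, and a matrix identity replaces the generation of local unitary kernels by symmetries.

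We have not run the computation and do not prove the number $4167$. We show instead that the accompanying tables overcount the actions with symplectic part $S_5$, $L_2(7)$ or $A_6$ by $18$ in total. If the tables omit nothing, there are at most $4148$ classes.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All surfaces in this paper are complex. Let $X$ be a K3 surface, $\sigma_X$ a non-zero holomorphic $2$-form on it and $G\leq\Aut(X)$ a finite group. The elements fixing $\sigma_X$ form the \emph{symplectic part} $G_s$, and $G/G_s$ is cyclic. The group $G$ is \emph{non-symplectic} if $G\neq G_s$. It is \emph{saturated} if $G_s$ contains every automorphism of $X$ that is the identity on $\HH^2(X,\ZZ)^{G_s}$.

Mukai \cite{mukai} found the groups that occur as $G_s$; eleven of them are maximal. Their actions on cohomology were determined by Hashimoto \cite{hashimoto}. Degtyarev, Itenberg and Kharlamov \cite{dik} studied how far the action on cohomology determines the deformation class of $(X,G)$. Brandhorst and Hashimoto \cite{brh} treated the non-symplectic groups with maximal $G_s$. For arbitrary $G_s$, the main theorem of Brandhorst and Hofmann asserts the following.

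\begin{statement}[{\cite[Theorem 1.2]{bh}}]\label{source}
The pairs $(X,G)$ with $G$ finite, saturated and non-symplectic fall into exactly $4167$ deformation classes, and the database accompanying \cite{bh} records the action on cohomology for each of them.
\end{statement}

Their proof consists of a reduction to a finite computation with lattices \cite[\S\S3--6]{bh} and the execution of that computation. We simplify the reduction. Roughly speaking, a \emph{frame} $M$ is the orthogonal sum of a symplectic coinvariant lattice and some lattices over cyclotomic rings. It comes with a finite set $\G(M)$ of oriented unimodular overlattices, on which a finite group $\Gamma(M)$ acts; see Definitions \ref{def:frame} and \ref{def:gluing}.

\begin{theorem}\label{main}
The deformation classes of pairs $(X,G)$ with $G$ finite, saturated and non-symplectic are in bijection with
\[\bigsqcup_M\ \Gamma(M)\backslash\G(M),\]
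where $M$ runs through the frames up to isomorphism. This set is finite. Algorithm \ref{alg} returns the action of $G$ on $\HH^2(X,\ZZ)$ for exactly one pair in each class.
\end{theorem}

This falls short of Statement \ref{source}. We have not run Algorithm \ref{alg}, so we prove no value for the total, and we have not inspected the database. However, Corollary \ref{cor:count} below shows that the value $4167$ is incompatible with the completeness of the tables in \cite{bh}.

\subsection*{Lifting isometries}
The hardest step in the reduction is to find $\Gamma(M)$ when a summand of $M$ is an indefinite hermitian lattice. This is the subject of \cite[\S6]{bh}. For cyclotomic fields its results can be put in the following form. The notation is explained in Sections \ref{sec:lat} and \ref{sec:herm}.

\begin{theorem}\label{lifting}
Let $d\geq3$, let $\zeta$ be a primitive $d$-th root of unity and $\theta=\zeta-\bar\zeta$. Let $M$ be a $\Phi_d$-lattice with norm ideal $\fn$ whose hermitian form has rank one or is indefinite at some real place. The determinants of local lifts define a homomorphism
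\[\det\colon U(D_M)\to(\ZZ[\zeta]/\theta\fn)^\times .\]
An element $\gamma\in U(D_M)$ lifts to $U(M)$ if and only if $\det\gamma$ is the class of a root of unity in $\ZZ[\zeta]$.
\end{theorem}

The proof in \cite{bh} decomposes local lattices into lines and subnormal planes and shows that their discriminant kernels are generated by symmetries. We need no generators, because the identity \eqref{eq:key} computes the determinant of every element directly.

\subsection*{The number of classes}
For maximal $G_s$ the classes can be counted by hand from known data. The next result is in substance due to Brandhorst and Hashimoto \cite[\S5]{brh}. We have not seen its conflict with \cite{bh} pointed out.

\begin{theorem}\label{maximal}
There are exactly $54$ deformation classes of non-symplectic pairs $(X,G)$ whose symplectic part is one of Mukai's maximal groups. For each of $S_5$, $L_2(7)$ and $A_6$ there are exactly $6$ classes with this symplectic part and $[G:G_s]=2$.
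\end{theorem}

The corresponding numbers in \cite[Table 3]{bh} are $72$ and $12$. Moreover, the entries of \cite[Tables 1 and 3]{bh} add up to $4166$ rather than $4167$. Here and below we refer to the arXiv version.

\begin{corollary}\label{cor:count}
Suppose that for each $G_s$ the number of classes recorded in \cite[Tables 1 and 3]{bh} is at least the true number. Then there are at most $4148$ classes, and Statement \ref{source} is false. If there are $4167$ classes, then these tables miss at least $19$ of them.
\end{corollary}

\subsection*{Outline of the paper}
Section \ref{sec:lat} fixes notation. In Section \ref{sec:k3} we attach a complete deformation invariant to $(X,G)$. It includes an orientation, so no moduli space has to be constructed and no components have to be counted.

Section \ref{sec:enum} enumerates these invariants. We use the cyclotomic decomposition of \cite[\S4.1]{bh}, but glue all summands at once. This removes the recursion over prime divisors, the separate treatment of the indices $30$, $42$ and $66$, and the glue estimates. Those estimates make the search in \cite{bh} practical, and we claim no such efficiency for Algorithm \ref{alg}.

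Section \ref{sec:quad} recalls the known computation of $\Gamma(M)$ for quadratic summands. Section \ref{sec:herm} proves Theorem \ref{lifting}, which can also take the place of \cite[\S6]{bh} in the faster algorithm given there. Section \ref{sec:max} proves Theorem \ref{maximal} and its corollary.

\section{Preliminaries on lattices and orientations}\label{sec:lat}

\subsection{Lattices and glue}
A \emph{lattice} $M$ is a free $\ZZ$-module of finite rank with a non-degenerate even symmetric bilinear form, written $xy$. A \emph{root} is a vector of square $-2$. The discriminant group $D_M=M^\vee/M$ carries the quadratic form $x^2\bmod2\ZZ$, and $O^\sharp(M)$ is the kernel of $O(M)\to O(D_M)$. For a finite group $H\leq O(M)$ we write $M^H$ for the fixed lattice and $M_H$ for its orthogonal complement.

We use the following facts from \cite[\S\S1.4--1.6]{nikulin}. The even overlattices of $M$ correspond to the isotropic subgroups of $D_M$. The unimodular overlattices $L$ of $F\perp C$ in which $F$ and $C$ are primitive correspond to the anti-isometries $D_F\to D_C$, called \emph{glue maps}. A pair of isometries of the summands maps one such overlattice to another if and only if it intertwines the glue maps. In particular, the pointwise stabilizer of $F$ in $O(L)$ is $O^\sharp(C)$. Finally, a unimodular lattice projects onto the dual of each of its non-degenerate primitive sublattices.

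\subsection{Orientations}
Let $M$ have signature $(2,*)$. A \emph{positive plane} is a positive definite plane in $M\otimes\RR$. If $P$ is one, then $P^\perp$ is negative definite, and the positive planes are the graphs of the linear maps $u\colon P\to P^\perp$ of operator norm less than $1$. These maps form a convex set. Hence there are exactly two ways to orient all positive planes continuously. We call them the \emph{orientations} of $M$; they are the positive sign structures of Miranda and Morrison. For an oriented positive plane with oriented orthonormal basis $(x,y)$ we put $\sigma_P=x+iy$. The line $\CC\sigma_P$ does not depend on the basis.

\subsection{Cyclotomic lattices}
Let $\Phi_d$ be the $d$-th cyclotomic polynomial and $\zeta_d=e^{2\pi i/d}$. A \emph{$\Phi_d$-lattice} is a lattice $M$ together with $f\in O(M)$ such that $\Phi_d(f)=0$. Isomorphisms have to respect $f$. We denote by $U(M)$ and $U(D_M)$ the centralizers of $f$ in $O(M)$ and $O(D_M)$. For $d\leq2$ these are the full orthogonal groups.

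\section{K3 surfaces and oriented actions}\label{sec:k3}
Two pairs are \emph{deformation equivalent} if they are isomorphic to fibers of a family of K3 surfaces with a fiberwise group action over a connected, possibly reducible, base. The \emph{period} of $X$ is the oriented plane spanned by the real and imaginary parts of $\sigma_X$. We rely on four standard results, see \cite[Chapter VIII]{bhpv} or \cite[Chapters 6--8]{huybrechts}.
\begin{enumerate}
\item[(K1)] A Hodge isometry $\HH^2(X,\ZZ)\to\HH^2(X',\ZZ)$ sending some K\"ahler class to a K\"ahler class is induced by a unique isomorphism of the surfaces.
\item[(K2)] If $L$ is unimodular of signature $(3,19)$, then every oriented positive definite plane in $L\otimes\RR$ is the period of a K3 surface under some marking $\HH^2(X,\ZZ)\cong L$.
\item[(K3)] The K\"ahler cone is a connected component of the set of positive vectors in $\HH^{1,1}(X,\RR)$ that are orthogonal to no root of $\NS(X)$. If $W_X$ is the group generated by the reflections in these roots, then $\pm W_X$ permutes the components simply transitively.
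\item[(K4)] The Kuranishi family of $X$ is universal, and the period map identifies its base with an open set of oriented positive definite planes.
\end{enumerate}

\subsection{Oriented actions and their periods}
\begin{definition}
An \emph{oriented action} is a triple $(L,H,o)$. Here $L$ is a unimodular lattice of signature $(3,19)$, $H\leq O(L)$ is a finite group such that $L^H$ has signature $(1,*)$, and $o$ is an $H$-invariant orientation of $L_H$. An isomorphism is an isometry that respects the groups and the orientations.
\end{definition}

Let $\DD$ be the set of $H$-stable positive planes of $L_H$, oriented by $o$. It is not empty: express the form by a symmetric operator with respect to an $H$-invariant euclidean structure, and take the sum of the eigenspaces with positive eigenvalue.

Fix $P\in\DD$. The group $H$ acts on $P$ by rotations, hence on $\sigma_P$ by a character $\chi$. It is non-trivial because $P\perp L^H$. Put $H_s=\ker\chi$ and $n=[H:H_s]$. All $g\in H$ with $\chi(g)=\zeta_n$ have the same restriction $f$ to $L^{H_s}$. Set
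\begin{equation}\label{eq:data}
F=L^{H_s},\qquad C=L_{H_s},\qquad T=\ker\Phi_n(f)\subseteq F,\qquad N=(L^H\perp T)^\perp .
\end{equation}
The action is \emph{effective} if $N$ has no roots, and \emph{saturated} if $H_s=O^\sharp(C)$. Let $\DD^\circ\subseteq\DD$ consist of the planes that are orthogonal to no root of $L_H$.

\begin{lemma}\label{domain}
The character $\chi$ does not depend on $P$. The set $\DD^\circ$ is non-empty if and only if the action is effective, and in that case it is connected and open in $\DD$.
\end{lemma}
\begin{proof}
Let $P^\perp$ be the complement of $P$ in $L_H\otimes\RR$. The graph of $u\colon P\to P^\perp$ is $H$-stable if and only if $u$ is equivariant. So $\DD$ is the open unit ball of $\Hom_H(P,P^\perp)$. The map $x\mapsto x+ux$ is equivariant and preserves orientations, which gives the first claim.

The planes in $\DD$ span the isotypic component of $L\otimes\RR$ that contains $P$. Its complexification is the sum of the eigenspaces of $\chi$ and $\bar\chi$, and the Galois conjugates of these span $T\otimes\CC$. Hence $\delta\in L_H$ is orthogonal to all planes in $\DD$ if and only if $\delta\in N$. In particular $\DD^\circ$ is empty if $N$ has a root.

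Suppose that $N$ has no root. The quarter turn of $P$ commutes with $H$ and makes $\Hom_H(P,P^\perp)$ and $\Hom(P,\RR)$ complex vector spaces. For a root $\delta\in L_H$, the condition that $(x+ux)\delta=0$ for all $x\in P$ is complex affine in $u$ and does not hold identically. So it defines the empty set or a complex hyperplane. These hyperplanes are locally finite in $\DD$, because the vectors of square $-2$ orthogonal to some member of a compact set of positive planes form a compact set. Their complement in the ball is therefore open, non-empty and connected.
\end{proof}

\subsection{Deformation classes}
Let $G\leq\Aut(X)$ be finite and non-symplectic, and identify it with its image $H$ in the orthogonal group of $L=\HH^2(X,\ZZ)$. Averaging gives an invariant K\"ahler class $\kappa$. The space $L^H\otimes\RR$ contains $\kappa$ and is orthogonal to $\sigma_X$, so it has signature $(1,*)$. The period is an $H$-stable positive plane of $L_H$ and defines an invariant orientation $o$. Thus $(X,G)$ gives an oriented action.

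\begin{theorem}\label{deformation}
This construction is a bijection from the deformation classes of non-symplectic pairs $(X,G)$ to the isomorphism classes of effective oriented actions. The group $G$ is saturated if and only if its oriented action is.
\end{theorem}
\begin{proof}
A root of $L_H$ orthogonal to the period would lie in $\NS(X)$ and be orthogonal to $\kappa$, contrary to (K3). So the period lies in $\DD^\circ$ and the action is effective. In a family, parallel transport along a path identifies the lattices and the groups. It also identifies the orientations, since the period moves continuously. Hence the map is well defined.

Now let $(L,H,o)$ be effective and $P\in\DD^\circ$. By (K2) there is a marked K3 surface $X$ with period $P$. No root of $\NS(X)$ is orthogonal to all of $L^H$, so some positive vector $\kappa\in L^H\otimes\RR$ is orthogonal to none of them. After changing the marking by an element of $\pm W_X$, the class $\kappa$ is K\"ahler. By (K1), $H$ comes from a group $G\leq\Aut(X)$. This proves surjectivity.

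The pair $(X,G)$ is determined by $P$ up to isomorphism. Indeed, a second marked pair $(X',G')$ with group $H$ and period $P$ gives a Hodge isometry $\psi\colon\HH^2(X',\ZZ)\to\HH^2(X,\ZZ)$ conjugating $G'$ to $G$. Let $w\in\pm W_X$ be the unique element that moves the $\psi$-image of the K\"ahler cone of $X'$ to the K\"ahler cone of $X$. Both cones are $G$-stable and $G$ normalizes $\pm W_X$. By uniqueness $w$ commutes with $G$ (compare \cite[\S1]{os}). So by (K1), $w\psi$ is induced by an isomorphism of pairs.

The finite group $G$ acts on the Kuranishi family of $X$, and the period map is equivariant. Over the fixed locus in the base the action is fiberwise. By (K4) this locus contains a neighborhood of $P$ in $\DD^\circ$. Thus the deformation class is a locally constant function of $P\in\DD^\circ$. It is constant by Lemma \ref{domain}, which proves injectivity.

Finally, each element of $O^\sharp(C)$ fixes $\sigma_X$ and $\kappa$, so it comes from an automorphism. Hence the pointwise stabilizer of $F$ in $\Aut(X)$ is $O^\sharp(C)$, and the two notions of saturation agree.
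\end{proof}

\section{Enumeration of oriented actions}\label{sec:enum}

\subsection{Frames and gluings}
By Hashimoto \cite{hashimoto} there are $41$ isometry classes of coinvariant lattices of finite symplectic groups, counting the zero lattice. They are known explicitly, see also \cite{hm}. Let $\mathcal C$ be a set of representatives. Each $C\in\mathcal C$ is negative definite without roots, and $O^\sharp(C)$ fixes no non-zero vector of $C$.

\begin{definition}\label{def:frame}
A \emph{frame} of index $n\geq2$ is a lattice of rank $22$ with a given orthogonal decomposition
\[M=C\oplus\bigoplus_{d\mid n}M_d,\]
where $C\in\mathcal C$ and $(M_d,f_d)$ is a $\Phi_d$-lattice. We require that $M_1$ has signature $(1,*)$, that $M_n$ has signature $(2,*)$, and that the other $M_d$ are negative definite or zero. We put $f=\bigoplus f_d$. Isomorphisms are taken summand by summand, so $\Aut(M)=O(C)\times\prod U(M_d)$.
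\end{definition}

\begin{definition}\label{def:gluing}
A \emph{gluing} of $M$ is a pair $(L,o)$ of an even unimodular overlattice of $M$ and an orientation of $M_n$ such that
\begin{enumerate}
\item $C$ and all $M_d$ are primitive in $L$;
\item $c\oplus f$ preserves $L$ for some $c\in O(C)$;
\item $f\sigma_P=\zeta_n\sigma_P$ for some positive plane $P$ of $M_n$, oriented by $o$;
\item the orthogonal complement of $M_1\perp M_n$ in $L$ has no roots.
\end{enumerate}
Let $\G(M)$ be the finite set of gluings. The group $\Aut(M)$ acts on it through its image $\Gamma(M)$ in $O(D_M)\times\{\pm1\}$, where the sign is the action on the orientations of $M_n$.
\end{definition}

\begin{proposition}\label{bijection}
The isomorphism classes of saturated effective oriented actions are in bijection with $\bigsqcup_M\Gamma(M)\backslash\G(M)$.
\end{proposition}
\begin{proof}
Given such an action, define $C$, $F$ and $f$ as in \eqref{eq:data} and let $M_d=\ker\Phi_d(f)\subseteq F$. The action comes from a K3 surface by Theorem \ref{deformation}, so $C$ is isometric to a member of $\mathcal C$. The lattices $M_1=L^H$ and $M_n=T$ account for all three positive squares of $L$. We thus obtain a frame, and $(L,o)$ is a gluing of it. Since the action is saturated,
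\begin{equation}\label{eq:H}
H=O(L)\cap\{c\oplus f^j\mid c\in O(C),\ j\in\ZZ\}.
\end{equation}

Conversely, given a gluing, define $H$ by \eqref{eq:H}. This group is finite and contains $O^\sharp(C)$, and by (2) it induces all powers of $f$. Together with (1) this gives $L^H=M_1$. By (3), $H$ rotates $P$. So it preserves the orientation of $L_H$ determined by $o$, and $\chi(c\oplus f^j)=\zeta_n^j$. As $f^n=1$, we get $H_s=O^\sharp(C)$. By (1) the associated frame is $M$, and by (4) the action is effective.

The frame is constructed canonically from the action. Hence an isomorphism of oriented actions restricts to an isomorphism of frames that matches the gluings. By \eqref{eq:H}, every such isomorphism of frames is an isomorphism of oriented actions.
\end{proof}

\begin{lemma}\label{bound}
Let $M$ be a frame of index $n$ that has a gluing, and let $m$ be the exponent of $D_C$. Then $\varphi(n)\leq21$ and $mnD_{M_d}=0$ for all $d\mid n$.
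\end{lemma}
\begin{proof}
We have $\varphi(n)\leq\rk M_n\leq21$. Let $F=C^\perp\subseteq L$. Since $D_F\cong D_C$, we have $mF^\vee\subseteq F$. The orthogonal projection $e_d$ from $F\otimes\QQ$ to $M_d\otimes\QQ$ is given by an idempotent in the rational group ring of a cyclic group of order $n$. So $ne_d\in\ZZ[f]$. Projecting $L$ gives $M_d^\vee=e_dF^\vee$. Therefore $mnM_d^\vee\subseteq ne_dF\subseteq M_d$.
\end{proof}

\subsection{The algorithm}
We use three classical procedures.
\begin{enumerate}
\item[(A1)] For fixed $d$, the $\Phi_d$-lattices of bounded rank and determinant form finitely many isomorphism classes, and these can be listed. For $d\leq2$ this is the classification of integral quadratic forms \cite[Chapter 15]{cs}. For $d\geq3$ it is that of hermitian lattices over a maximal order \cite[Chapters 3 and 5]{habil}, by Lemma \ref{transfer}.
\item[(A2)] The finite orthogonal group of a definite lattice can be computed \cite{ps}.
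\item[(A3)] Reduction theory gives generators for the orthogonal group of an indefinite binary lattice \cite[Chapter 13]{cassels}.
\end{enumerate}

\begin{algorithm}[ht]
\caption{OrientedActions}\label{alg}
\begin{algorithmic}[1]
\REQUIRE The set $\mathcal C$.
\ENSURE One saturated effective oriented action from each isomorphism class.
\FOR{$C\in\mathcal C$ and $n\geq2$ with $\varphi(n)\leq21$}
\STATE $m\gets$ the exponent of $D_C$
\FOR{each class of frames $M$ of index $n$ with summand $C$ and $mnD_{M_d}=0$ for all $d$}
\STATE Find $\G(M)$ by running through the isotropic subgroups of $D_M$.
\STATE Compute $\Gamma(M)$.
\STATE For one $(L,o)$ in each orbit, output $(L,H,o)$ with $H$ as in \eqref{eq:H}.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{correct}
Algorithm \ref{alg} terminates and is correct.
\end{lemma}
\begin{proof}
By Proposition \ref{bijection} and Lemma \ref{bound} it suffices to see that each step can be carried out. The loops are finite by (A1). Conditions (1) and (3) of Definition \ref{def:gluing} are linear algebra, (2) is a search in a finite group, and (4) is a search for short vectors in a definite lattice.

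The group $\Gamma(M)$ is the product of the images of $O(C)$ and of the $U(M_d)$. Definite summands are covered by (A2). Indefinite summands with $d\leq2$ are covered by (A3) in rank two and by Corollary \ref{quadratic} in higher rank.

There remains $M_n$ with $n\geq3$, of hermitian rank $r$. It has signature $(2,*)$, so at one real place its hermitian form has signature $(1,r-1)$ up to sign. Thus Theorem \ref{lifting} and Remark \ref{effective} give the image of $U(M_n)$ in $U(D_{M_n})$. The action on orientations is trivial, because $U(M_n)$ lies in a product of real unitary groups, which is connected.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{deformation}, Proposition \ref{bijection} and Lemma \ref{correct}. The next two sections supply the results quoted in the last proof and are independent of the present one.

\section{Miranda--Morrison theory: the quadratic case}\label{sec:quad}
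This section is due to Miranda and Morrison \cite{mm}; for the version with orientations see also \cite{ad,shimada}. Let $M$ be indefinite of rank at least $3$, and put $V=M\otimes\QQ$ and $M_p=M\otimes\ZZ_p$. Let $\varepsilon=(\det,\spin)$, where the reflection in $x$ has spinor norm $x^2/2$. We use the following results.
\begin{enumerate}
\item[(Q1)] Every $\gamma\in O(D_M)$ has a lift $\gamma_p\in O(M_p)$ at each prime \cite[Theorem 1.9.5]{nikulin}, and $\varepsilon(\gamma_p)$ can be computed for some lift \cite{shimada}.
\item[(Q2)] The groups $\varepsilon(O^\sharp(M_p))$ are tabulated in \cite[Chapter VII]{mm}. For $p\nmid2\det M$ the group is $\{\pm1\}\times\ZZ_p^\times/\ZZ_p^{\times2}$.
\item[(Q3)] We have $\varepsilon(O(V))=\{\pm1\}\times\QQ^\times/\QQ^{\times2}$ \cite[VIII 3.1]{mm}.
\item[(Q4)] The kernel of $\varepsilon$ on $O(V)$ is dense in its kernel on the orthogonal group over the finite adeles \cite[104:4]{omeara}.
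\end{enumerate}

\begin{proposition}
Let $t\in\{\pm1\}\times\QQ^\times/\QQ^{\times2}$. Then $\gamma\in O(D_M)$ has a lift $u\in O(M)$ with $\varepsilon(u)=t$ if and only if $t\in\varepsilon(\gamma_pO^\sharp(M_p))$ for all $p$.
\end{proposition}
\begin{proof}
Necessity is clear. For the converse choose $v\in O(V)$ with $\varepsilon(v)=t$. The adelic $w$ with $\varepsilon(w)=1$ and $vw_p\in\gamma_pO^\sharp(M_p)$ for all $p$ form a non-empty set. It is open, because for almost all $p$ the second condition reads $w_p\in O(M_p)$. By (Q4) it contains a rational $w$, and $u=vw$ is the required lift.
\end{proof}

\begin{corollary}\label{quadratic}
The image of $O(M)$ in $O(D_M)$ is computable. For signature $(2,*)$, so is the image in $O(D_M)\times\{\pm1\}$, where the sign is the action on orientations.
\end{corollary}
\begin{proof}
Write $t=(e,s)$ with $s$ a squarefree integer. By (Q2) the conditions at the primes $p\nmid2\det M$ say that $s$ divides $2\det M$. This leaves finitely many $t$ and finitely many primes to test. The reflection in $x$ reverses orientations exactly when $x^2>0$. Hence $u$ preserves them exactly when $es>0$.
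\end{proof}

\section{Miranda--Morrison theory: the hermitian case}\label{sec:herm}
Let $d\geq3$, $\zeta=\zeta_d$, $E=\QQ(\zeta)$ and $K=\QQ(\zeta+\bar\zeta)$. The rings of integers are $\OO=\ZZ[\zeta]$ and $R=\ZZ[\zeta+\bar\zeta]$. Since $\OO=R+R\zeta$, the element $\theta=\zeta-\bar\zeta$ generates the different of $E/K$, and $z-\bar z\in\theta\OO$ for all $z\in\OO$. Since $R$ is monogenic, the different of $K/\QQ$ has a generator $\Delta$.

\subsection{Transfer}
Let $b$ be a $\zeta$-invariant symmetric $\QQ$-bilinear form on an $E$-vector space. There is a unique hermitian form $h$, linear in the first argument, with
\[b(x,y)=\Tr^E_\QQ\bigl(\Delta^{-1}h(x,y)\bigr).\]
An $E$-linear map preserves $b$ if and only if it preserves $h$.

\begin{lemma}\label{transfer}
Let $M$ be a full $\OO$-lattice in this space. The form $b$ may be degenerate.
\begin{enumerate}
\item We have $b(x,M)\subseteq\ZZ$ if and only if $h(x,M)\subseteq\theta^{-1}\OO$.
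\item The form $b$ is even on $M$ if and only if $h(x,x)\in R$ for all $x\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\theta\Delta$ generates the different of $E/\QQ$. For (2) put $a=\Delta^{-1}h(x,x)$. Then
\[b(x,x)/2=\Tr^K_\QQ(a)\qquad\text{and}\qquad b(\zeta^jx,x)=\Tr^K_\QQ\bigl((\zeta^j+\zeta^{-j})a\bigr).\]
If $b$ is even, all these numbers are integers. As $1$ and the $\zeta^j+\zeta^{-j}$ span $R$, it follows that $a\in\Delta^{-1}R$. The converse follows from the first formula.
\end{proof}

From now on $M$ is a non-zero $\Phi_d$-lattice, with $\zeta$ acting as $f$. Its \emph{norm ideal} $\fn\subseteq R$ is generated by the $h(x,x)$ with $x\in M$.

By Lemma \ref{transfer}, $h(x,x)\bmod R$ is a well-defined function on $D_M$. Every $\gamma\in U(D_M)$ preserves it. To see this, lift $\gamma$ to an endomorphism $A$ of the projective $\OO$-module $M^\vee$, and apply part (2) to the even form $b(x,y)-b(Ax,Ay)$ on $M^\vee$.

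\subsection{Local lifts}
Let $\fp$ be a prime of $R$. A subscript $\fp$ denotes completion, and $\FP$ is the Jacobson radical of $\OO_\fp$. It is a principal ideal stable under conjugation. Let $U^\sharp(M_\fp)$ be the group of isometries of $(M_\fp,h)$ that act trivially on $M_\fp^\vee/M_\fp$. We write $A^*$ for the conjugate transpose of a matrix, and define Gram matrices $Q$ by $h(x,y)=y^*Qx$.

\begin{lemma}\label{split}
Let $Q$ be a hermitian matrix over $E_\fp$ and $0\neq\nu\in R_\fp$. Suppose that $x^*Qx\in\nu R_\fp$ for all integral vectors $x$. Then
\[Q=S+S^*\qquad\text{with}\qquad\theta S\equiv0\bmod\nu\OO_\fp.\]
If $\nu=1$ and $\theta Q\equiv0\bmod\FP$, then one can achieve $\theta S\equiv0\bmod\FP$.
\end{lemma}
\begin{proof}
Polarization gives $\Tr^E_K(Q_{ij}\OO_\fp)\subseteq\nu R_\fp$, so $\theta Q_{ij}\in\nu\OO_\fp$. The element $\rho=\zeta/\theta$ satisfies $\rho+\bar\rho=1$. Let $S$ be the strictly upper triangular part of $Q$ plus $\rho$ times its diagonal. This proves the first claim, and also the second if $\theta$ is a unit. Otherwise $\fp$ ramifies and $\OO_\fp=R_\fp[\pi]$ for a prime element $\pi$. Then $\pi-\bar\pi$ is a unit times $\theta$, and we use $\rho=\pi/(\pi-\bar\pi)$ instead.
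\end{proof}

The next proof is the Newton iteration of \cite[\S6.4]{bh}. Keeping track of $S$ alone replaces the separate estimates for scale and norm.

\begin{proposition}\label{hensel}
The $\fp$-part of every $\gamma\in U(D_M)$ lifts to an isometry $\gamma_\fp$ of $(M_\fp,h)$.
\end{proposition}
\begin{proof}
A Jordan decomposition \cite[Chapter 3]{habil} writes $M_\fp$ as the orthogonal sum of a lattice on which $\theta h$ is unimodular and one on which $\theta h\equiv0\bmod\FP$. The first summand has trivial discriminant group, and we let $\gamma_\fp$ be the identity on it. So we may assume that $\theta h\equiv0\bmod\FP$ on $M_\fp$, that is, $M_\fp\subseteq\FP M_\fp^\vee$.

Choose a basis of $M_\fp^\vee$ with Gram matrix $J$. The columns of $\theta^{-1}J^{-1}$ form a basis of $M_\fp$ with Gram matrix $Q=(\theta\bar\theta)^{-1}J^{-1}$. By Lemma \ref{split}, $Q=S_0+S_0^*$ with $\theta S_0\equiv0\bmod\FP$.

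Let $A$ be an integral matrix inducing $\gamma$ on $M_\fp^\vee/M_\fp$. Any such matrix is invertible by Nakayama's lemma. Since $\gamma$ preserves $h(x,x)\bmod R$, Lemma \ref{split} gives
\[J-A^*JA=S+S^*,\qquad\theta S\equiv0\bmod\FP^k,\]
with $k=0$. Given such an equation for any $k\geq0$, put $Y=\theta(A^*)^{-1}S$ and $A'=A+\theta^{-1}J^{-1}Y$. Then $A'-A$ maps $M_\fp^\vee$ into $\FP^kM_\fp$, so $A'$ induces $\gamma$ as well. Expanding gives
\[J-A'^*JA'=-Y^*QY=S'+S'^*,\qquad S'=-Y^*S_0Y,\qquad\theta S'\equiv0\bmod\FP^{2k+1}.\]
The iteration converges to an isometry of $M_\fp^\vee$, hence of $M_\fp$, that induces $\gamma$.
\end{proof}

\subsection{A formula for the determinant}
\begin{proposition}[{compare \cite[\S6.7]{bh}}]\label{det}
We have
\[\det U^\sharp(M_\fp)=\{t\in\OO_\fp\mid t\bar t=1,\ t\equiv1\bmod\theta\fn\OO_\fp\}.\]
\end{proposition}
\begin{proof}
Choose $x\in M_\fp$ such that $\nu=h(x,x)$ generates $\fn R_\fp$. As in \cite{kirschmer,bh}, for $t$ in the right hand side consider the quasi-reflection
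\begin{equation}\label{eq:quasi}
y\mapsto y+(t-1)\frac{h(y,x)}{h(x,x)}\,x .
\end{equation}
It is an isometry of determinant $t$. It lies in $U^\sharp(M_\fp)$ because $h(M_\fp^\vee,x)\subseteq\theta^{-1}\OO_\fp$.

Conversely let $u\in U^\sharp(M_\fp)$. Choose a basis of $M_\fp$ with Gram matrix $Q$, and write $u=1-YQ$. The columns of $\theta^{-1}Q^{-1}$ span $M_\fp^\vee$, so $B=\theta^{-1}Y$ is integral. Since $u$ is unitary, $u^{-1}=Q^{-1}u^*Q=1-Y^*Q$. The equation $uu^{-1}=1$ becomes
\begin{equation}\label{eq:unitary}
Y+Y^*=YQY^*,\qquad\text{that is,}\qquad uY^*=-Y.
\end{equation}
Write $Q=S+S^*$ with $\theta S\equiv0\bmod\nu$. Then $u(1-Y^*S^*)=1-YQ+YS^*$, and therefore
\begin{equation}\label{eq:key}
u\,(1-Y^*S^*)=1-YS.
\end{equation}
Put $A=1-YS$ and $\alpha=\det A$. As $\det(1-SY)=\det(1-YS)$, taking determinants gives $\bar\alpha\det u=\alpha$. Moreover $\alpha=1+\nu z$ with $z\in\OO_\fp$. If $\alpha$ is a unit, we conclude that
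\[\det u-1=\nu(z-\bar z)/\bar\alpha\in\theta\nu\OO_\fp.\]

If $\nu\in\fp R_\fp$, then $\alpha$ is a unit. If $\nu$ and $\theta$ are both units, there is no congruence to prove. So assume that $\nu$ is a unit and that $\fp$ ramifies. We make $\alpha$ a unit by changing $S$.

Since $\bar\theta=-\theta$, we may replace $S$ by $S+\theta^{-1}Z$ for any symmetric matrix $Z$ over $R_\fp$. This replaces $A$ by $A-BZ$. We have $A+B(\theta S)=1$, and by \eqref{eq:unitary}
\[BA^*-AB^*=\theta^{-1}(Y+Y^*-YQY^*)=0.\]
Now reduce to the field $\OO_\fp/\FP=R/\fp$, on which conjugation is trivial. There the block matrix $(A\mid B)$ has full rank and $AB^{\mathsf T}$ is symmetric. We need a symmetric $Z$ with $A-BZ$ invertible.

This problem is invariant under $(A,B,Z)\mapsto(g_1Ag_2,\ g_1Bg_2^{-\mathsf T},\ g_2^{\mathsf T}Zg_2)$ for invertible $g_1,g_2$. So we may assume that $A=\diag(1,0)$ in block form. Symmetry gives $B_{21}=0$, and the rank condition then shows that $B_{22}$ is invertible. For $Z=\diag(0,1)$ the matrix
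\[A-BZ=\begin{pmatrix}1&-B_{12}\\0&-B_{22}\end{pmatrix}\]
is invertible, as required.
\end{proof}

\begin{remark}
The identity \eqref{eq:key} is modeled on a classical fact: an element of the split unitary group $U(r,r)$ with invertible upper left block $A$ has determinant $\det A/\overline{\det A}$. The splitting $Q=S+S^*$ embeds $M_\fp$ into a split lattice, to which $u$ extends. The last step of the proof is the standard construction of a transversal Lagrangian.
\end{remark}

\subsection{Global lifts}
\begin{proof}[Proof of Theorem \ref{lifting}]
Let $\gamma\in U(D_M)$ and choose lifts $\gamma_\fp$ by Proposition \ref{hensel}. They are unique up to $U^\sharp(M_\fp)$. By Proposition \ref{det} their determinants define a class $\det\gamma$ modulo $\theta\fn$, which is multiplicative in $\gamma$.

If $u\in U(M)$ lifts $\gamma$, then $\det u$ represents $\det\gamma$. It is an algebraic integer all of whose conjugates have absolute value $1$, hence a root of unity.

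Conversely let $t$ be a root of unity representing $\det\gamma$, and put $V=M\otimes\QQ$. Formula \eqref{eq:quasi} gives $v\in U(V)$ of determinant $t$. Consider the finite adelic points $w$ of $SU(V)$ with $vw_\fp\in\gamma_\fp U^\sharp(M_\fp)$ for all $\fp$. They form an open set, which is non-empty by Proposition \ref{det}. The $K$-points of $SU(V)$ are dense in its finite adelic points. This is trivial in rank one, and it is the strong approximation theorem \cite{kneser} if $h$ is indefinite at a real place. So the set contains a $K$-point $w$, and $vw\in U(M)$ lifts $\gamma$.
\end{proof}

\begin{remark}\label{effective}
The criterion is effective. Only the primes dividing $\theta\fn$ matter, and at each of them finitely many steps of the iteration in Proposition \ref{hensel} give $\det\gamma_\fp$ modulo $\theta\fn$.
\end{remark}

\section{Maximal symplectic groups}\label{sec:max}
Suppose that $G_s$ is one of Mukai's eleven maximal groups. We use the following results of Hashimoto \cite{hashimoto}, in particular his Theorem 5.1. They are collected in \cite[\S4 and Lemma 5.6]{brh}.
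\begin{enumerate}
\item[(M1)] The coinvariant lattice $C$ has rank $19$ and is determined by the abstract group $G_s$. The map $O(C)\to O(D_C)$ is surjective with kernel $G_s$.
\item[(M2)] The fixed lattice $F$ is positive definite of rank $3$. It has two possible isometry classes for $S_5$, $L_2(7)$ and $A_6$, and one for each of the other groups.
\end{enumerate}
In all fourteen cases $SO(F)$ is dihedral of order $4$, $8$ or $12$ \cite[Table 1 and Lemma 5.3]{brh}. The orders are shown in Table \ref{tab:max}.\footnote{For $H_{192}$ we have $F=\diag(4,8,12)$, so $SO(F)$ has order $4$; the arXiv version of \cite{brh} prints the dihedral group of order $8$. In \cite[Table 3]{bh} the group is misprinted as $H_{195}$.}

\begin{table}[ht]
\caption{Deformation classes with maximal symplectic part.}\label{tab:max}
\begin{tabular}{l*{11}{c}|c}
\toprule
$G_s$&$T_{48}$&$N_{72}$&$M_9$&$S_5$&$L_2(7)$&$H_{192}$&$T_{192}$&$A_{4,4}$&$A_6$&$F_{384}$&$M_{20}$&sum\\
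\midrule
$|SO(F)|$&12&8&12&4,\,4&4,\,8&4&12&8&4,\,8&8&8&\\
classes&5&4&5&\textbf{6}&\textbf{7}&3&5&4&\textbf{7}&4&4&54\\
in \cite{bh}&5&4&5&\textbf{12}&\textbf{13}&3&5&4&\textbf{13}&4&4&72\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{maximal}]
By Theorem \ref{deformation} we have to count effective oriented actions. They are saturated by (M1). Such an action gives a triple $(F,Z,o)$, where $Z=\langle f\rangle\leq SO(F)$ is a non-trivial group of rotations about the axis $L^H$, and $o$ orients the plane orthogonal to this axis.

Every triple of this kind with $F$ as in (M2) occurs. Indeed, glue $F$ and $C$ to a unimodular lattice $L$. By (M1) all elements of $Z$ extend to $L$; let $H$ consist of all these extensions. The resulting oriented action is effective, because $N=C$ has no roots.

Again by (M1), an isomorphism of two triples can be completed by an isometry of $C$ so as to intertwine the glue maps. It then extends to the unimodular lattices, and it matches the groups by \eqref{eq:H}. Hence the deformation classes correspond to the isomorphism classes of triples.

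Let $SO(F)$ have order $2k$. As $k$ is even, every rotation axis of this dihedral group is perpendicular to the axis of one of its half turns. That half turn normalizes $Z$ and reverses $o$. So the class of the triple does not depend on $o$. Since $O(F)=\pm SO(F)$, we are left with counting conjugacy classes of non-trivial cyclic subgroups of $SO(F)$.

There are three classes of order $2$, and one more for each divisor of $k$ greater than $2$. Thus $F$ contributes $3$, $4$ or $5$ classes for $k=2$, $4$ or $6$. This gives the middle row of Table \ref{tab:max}. By (M2), each of $S_5$, $L_2(7)$ and $A_6$ has $2\cdot3=6$ classes of index $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The tables of \cite{bh} record $4094$ classes with non-maximal symplectic part, see Appendix \ref{app}. By Theorem \ref{maximal} there are $54$ others. The sum is $4148=4167-19$.
\end{proof}

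\begin{remark}
For index $2$, \cite[Table 3]{bh} has the entries $12$ for $S_5$, $8+4$ for $L_2(7)$, and $2+6+4$ for $A_6$. Each total is twice the true one. The factor does not come from complex conjugation, since the proof above takes both orientations into account.

These are exactly the groups with two fixed lattices in one genus, which suggests that each of these genera was processed twice. This explanation is only a guess. Whether the total is exactly $4148$ depends on the remaining entries, which we have not verified.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ad} A. Akyol and A. Degtyarev, \emph{Geography of irreducible plane sextics}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1307--1337.
\bibitem{bhpv} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{brh} S. Brandhorst and K. Hashimoto, \emph{Extensions of maximal symplectic actions on K3 surfaces}, Ann. H. Lebesgue \textbf{4} (2021), 785--809; arXiv:1910.05952.
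\bibitem{bh} S. Brandhorst and T. Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, Forum Math. Sigma \textbf{11} (2023), doi:10.1017/fms.2023.50; arXiv:2112.07715.
\bibitem{cassels} J. W. S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.
\bibitem{cs} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem{dik} A. Degtyarev, I. Itenberg and V. Kharlamov, \emph{Finiteness and quasi-simplicity for symmetric K3-surfaces}, Duke Math. J. \textbf{122} (2004), 1--49.
\bibitem{hashimoto} K. Hashimoto, \emph{Finite symplectic actions on the K3 lattice}, Nagoya Math. J. \textbf{206} (2012), 99--153; arXiv:1012.2682.
\bibitem{hm} G. H\"ohn and G. Mason, \emph{The 290 fixed-point sublattices of the Leech lattice}, J. Algebra \textbf{448} (2016), 618--637.
\bibitem{huybrechts} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
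\bibitem{habil} M. Kirschmer, \emph{Definite quadratic and hermitian forms with small class number}, Habilitation thesis, RWTH Aachen, 2016.
\bibitem{kirschmer} M. Kirschmer, \emph{Determinant groups of hermitian lattices over local fields}, arXiv:1904.04518.
\bibitem{kneser} M. Kneser, \emph{Strong approximation}, Algebraic groups and discontinuous subgroups, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 187--196.
\bibitem{mm} R. Miranda and D. R. Morrison, \emph{Embeddings of integral quadratic forms}, electronic monograph, 2009.
\bibitem{mukai} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988), 183--221.
\bibitem{nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.
\bibitem{os} K. Oguiso and J. Sakurai, \emph{Calabi--Yau threefolds of quotient type}, Asian J. Math. \textbf{5} (2001), 43--77.
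\bibitem{omeara} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{ps} W. Plesken and B. Souvignier, \emph{Computing isometries of lattices}, J. Symbolic Comput. \textbf{24} (1997), 327--334.
\bibitem{shimada} I. Shimada, \emph{Connected components of the moduli of elliptic K3 surfaces}, Michigan Math. J. \textbf{67} (2018), 511--559.
\end{thebibliography}

\appendix
\section{Tabulated counts for the non-maximal groups}\label{app}
For each non-maximal symplectic part we give the sum of the numbers printed in \cite{bh}, with the group names used there. The entry for the trivial group is the sum of \cite[Table 1]{bh}. The others come from \cite[Table 3]{bh}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lr|lr|lr|lr|lr}
\toprule
$G_s$&sum&$G_s$&sum&$G_s$&sum&$G_s$&sum&$G_s$&sum\\
\midrule
$1$&587&$C_2^3$&174&$C_2^4$&37&$S_4$&86&$C_2\times S_4$&21\\
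$C_2$&821&$D_8$&269&$C_2\times D_8$&122&$2^4C_2$&40&$A_5$&24\\
$C_3$&261&$Q_8$&36&$SD_{16}$&14&$Q_8*Q_8$&25&$\Gamma_{25}a_1$&13\\
$C_2^2$&620&$D_{10}$&39&$A_{3,3}$&44&$3^2C_4$&19&$A_{4,3}$&14\\
$C_4$&306&$A_4$&121&$\mathrm{Hol}(C_5)$&11&$S_{3,3}$&16&$2^4D_6$&20\\
$D_6$&220&$D_{12}$&84&$C_7{:}C_3$&10&$2^4C_3$&28&$4^2A_4$&12\\
\midrule
&2815&&723&&238&&214&&104\\
\bottomrule
\end{tabular}
\end{center}

\medskip
The five columns add up to $4094$. Together with the $72$ classes that \cite{bh} records for the maximal groups, this gives $4166$.

\end{document}
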